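\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title{The sharp confinement rate for nonnegative vorticity\\ in the 2D Euler-$\alpha$ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ambrose, Lopes Filho and Nussenzveig Lopes proved that, under the planar Euler-$\alpha$ flow, the support of a nonnegative compactly supported measure has radius $O((t\log t)^{1/4})$. We determine the optimal rate. The radius is at most $2(R_0^4+10Jt)^{1/4}$, where $R_0$ is the initial radius and $J$ is the moment of inertia. Our main result is that, for every $\alpha$, a single solution attains this bound at all times, up to an absolute constant. The construction also works for $\alpha=0$, with countably many positive point vortices. It implies that the recent $t^{1/4}$ inequality of Cao, Fan and Wang for the Euler equations is sharp up to a constant, even among smooth data.
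\end{abstract}

\section{Introduction}

For $\alpha>0$ let $G_\alpha=\alpha^{-2}G_1(\cdot/\alpha)$ be the kernel of $(1-\alpha^2\Delta)^{-1}$ on $\R^2$. It is positive and radially decreasing, and has integral one. Away from the origin it is smooth and decays exponentially with its derivatives. Put $\gamma_\alpha(r)=\int_{|x|<r}G_\alpha$ and $\gamma_0=1$. The Euler-$\alpha$ equations for the unfiltered vorticity $q$ are
\begin{equation}\label{euler}
\partial_tq+u\cdot\nabla q=0,\qquad u=K*q,\qquad
K(x)=K_\alpha(x)=\gamma_\alpha(|x|)\frac{x^\perp}{2\pi|x|^2},\quad K(0)=0 .
\end{equation}
For $\alpha=0$ these are the Euler equations.

Let $q_0\ne0$ be a nonnegative finite measure with compact support. By a \emph{solution} we mean the push-forward $q_t$ of $q_0$ along trajectories $\dot X=\int K(X-y)\,dq_t(y)$, defined for $q_0$-almost every starting point, such that $\int|K(X-y)|\,dq_t(y)$ is uniformly bounded on bounded time intervals. For $\alpha>0$ the kernel is bounded and log-Lipschitz, and this is the unique global solution of Oliver and Shkoller \cite{OS}. For $\alpha=0$ the definition includes bounded vorticities and point vortices.

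The mass $\Gamma$ and the centre of vorticity are conserved. We always put the centre at the origin. The moment of inertia $J=\int|x|^2dq_t$ is also conserved. Set
\[
R(t)=\max\{|x|:x\in\supp q_t\},\qquad R_0=R(0).
\]
The diameter of the support lies between $R(t)$ and $2R(t)$.

\subsection*{Previous results}

For the Euler equations, Marchioro \cite{M} proved $R(t)=O(t^{1/3})$. Iftimie, Sideris and Gamblin \cite{ISG} improved this to $O((t\log t)^{1/4})$, and Serfati \cite{Se} obtained a bound with iterated logarithms. Recently Cao, Fan and Wang \cite{CFW} removed the logarithm. For $\alpha=0$ and $L^1$ data they proved
\begin{equation}\label{cfw}
R(t)^2\le R_0^2+\frac{16}{\sqrt{27\pi}}\sqrt{Jt},
\end{equation}
using an algebraic factorization of the Euler kernel. For $\alpha>0$ and measure data, the best bound we know of is $R(t)\le 8R_0+C(t\log(2+t))^{1/4}$, due to Ambrose, Lopes Filho and Nussenzveig Lopes \cite{ALN}. They left open the extension to the Krasny blob.

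Much less is known about lower bounds. Fan, Guo and Luo \cite{FGL} recently showed that for every $N$ there is an Euler patch in the unit disc whose diameter exceeds $N$ at some time. The patch depends on $N$, and their theorem gives no rate. To our knowledge, for no $\alpha\ge0$ was it known whether the exponent $1/4$ is optimal, or even whether $R(t)$ can be unbounded for a single solution.

\subsection*{New results}

We first remove the logarithm from the theorem of \cite{ALN}, with constants independent of $\alpha$.

\begin{theorem}\label{upper}
Let $K(x)=k(|x|)x^\perp$, where $k\in C^1(0,\infty)$, $|k(r)|\le Br^{-2}$ and $|k'(r)|\le Br^{-3}$. Then every solution satisfies $R(t)\le2(R_0^4+30BJt)^{1/4}$. In particular, for every $\alpha\ge 0$, and also for the Krasny blob,
\begin{equation}\label{ub}
R(t)\le 2\,(R_0^4+10Jt)^{1/4}\qquad(t\ge0).
\end{equation}
\end{theorem}

Our main result is that \eqref{ub} is optimal.

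\begin{theorem}\label{lower}
There are absolute constants $c,C_0>0$ with the following property. Let $\alpha\ge0$, $\Gamma>0$ and $L>C_0\alpha$. Then \eqref{euler} has a global nonnegative solution of mass $\Gamma$, with $L/2\le R_0\le L$, such that
\begin{equation}\label{lb}
R(t)\ \ge\ c\,(L^4+\Gamma L^2t)^{1/4}\ \ge\ c\,(R_0^4+Jt)^{1/4}\qquad\text{for all }t\ge0 .
\end{equation}
It consists of countably many positive point masses, which never collide.
\end{theorem}

Thus, for every $\alpha>0$, the optimal confinement rate in the class of data considered in \cite{ALN} is exactly $t^{1/4}$. Even $o(t^{1/4})$ is false.

\begin{corollary}\label{smooth}
Let $\alpha,\Gamma,L$ be as in Theorem \ref{lower} and let $T>0$. There is a nonnegative $q_0\in C_c^\infty(\R^2)$ of mass $\Gamma$, with $R_0\le2L$, such that $R(t)\ge c'(L^4+\Gamma L^2t)^{1/4}$ for $0\le t\le T$. Here $c'>0$ is absolute. In particular \eqref{cfw} and \eqref{ub} are sharp up to a constant factor among smooth data.
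\end{corollary}

The smooth datum depends on $T$. We do not decide whether a single bounded or integrable vorticity can have unbounded $R(t)$.

\subsection*{The construction and its sources}

Identify $\R^2$ with $\C$. A particle $y$ far from the bulk of the vorticity satisfies, to leading order and up to a constant factor, $\frac d{dt}|y|^4=\Im(Q\,\bar y/y)$, where $Q=\int z^2dq_t$ is the quadrupole moment. Growth like $t^{1/4}$ therefore requires $Q$ to stay in resonance with the slow rotation of $y$.

We use four equal vortices in chaotic motion, which we call the \emph{core}. By selecting the initial condition of the core we make $Q$ follow a small feedback signal, up to the derivative of a bounded function. The signal pushes a curve of passive particles outward at the maximal rate. At each radius in a geometric sequence we leave one particle behind and give it a tiny positive mass. The same signal then holds that particle near its radius forever, so that it never disturbs the core.

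Several ingredients have precedents. High moments were used in the appendix of \cite{ISG}, and the idea of keeping the full convolution in the moment inequality is that of \cite{CFW}. Melnikov's method was applied to four vortices by Ziglin \cite{Z}, and near the three-vortex separatrix by Castilla, Moauro, Negrini and Oliva \cite{CMNO}. Fourier variables for identical vortices appear in \cite{AP}. Fan, Guo and Luo \cite{FGL} use passages along the same separatrix, with a selection of subarcs, to move a passive particle a large finite distance. Driving a slow variable by choosing a hyperbolic itinerary is Mather's acceleration mechanism; see \cite{BT,GT}. Our feedback rule is the one used in Blackwell's approachability theorem \cite{Bl} and in sigma--delta quantization.

\section{The upper bound}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $M_n=\int|x|^{2n}dq_t$, so that $M_1=J$. Let $n\ge3$. Since $\int y\,dq_t(y)=0$,
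\[
M_n'=-2n\iint|x|^{2n-2}(x\cdot y^\perp)\big[k(|x-y|)-k(|x|)\big]dq_t\,dq_t=-n\iint H_n\,dq_t\,dq_t,
\]
where
\[
H_n=(x\cdot y^\perp)\Big\{|x|^{2n-2}\big[k(|x-y|)-k(|x|)\big]-|y|^{2n-2}\big[k(|x-y|)-k(|y|)\big]\Big\}.
\]
The integrands are understood to be zero when $x\cdot y^\perp=0$. Write $X=|x|^2$ and $Y=|y|^2$. We claim that
\begin{equation}\label{kernel}
|H_n|\le10B\sum_{j=1}^{n-2}X^jY^{n-1-j}.
\end{equation}
Both sides are symmetric, so assume $|y|\le|x|$.

If $|y|\le|x|/2$, the first square bracket is at most $8B|y||x|^{-3}$ in modulus, and the second is at most $2B|y|^{-2}$. Hence $|H_n|\le 8BX^{n-2}Y+2B|x||y|^{2n-3}\le9BX^{n-2}Y$.

If $|y|>|x|/2$, use $|x\cdot y^\perp|\le|y||x-y|$ and $X-Y\le3|y||x-y|$. The two terms containing $k(|x-y|)$ together contribute at most
\[
3B\sum_{j=0}^{n-2}X^jY^{n-1-j}\le6B\sum_{j=1}^{n-2}X^jY^{n-1-j}.
\]
The other two contribute at most $B|x||y|(X^{n-2}+Y^{n-2})\le4BX^{n-2}Y$. This proves \eqref{kernel}, and so
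\begin{equation}\label{conv}
|M_n'|\le10Bn\sum_{j=1}^{n-2}M_jM_{n-1-j}\qquad(n\ge3).
\end{equation}

Put $W=4(R_0^4+30BJt)^{1/2}$. We show by induction that $M_n\le JW^{n-1}/n^2$. This is trivial for $n=1$. By \eqref{conv}, $M_3\le JR_0^4+30BJ^2t$, so $M_2\le(M_1M_3)^{1/2}\le JW/4$. For $n\ge3$ the bound holds at $t=0$ because $n^2\le4^{n-1}$. Moreover $\sum_{j=1}^{n-2}j^{-2}(n-1-j)^{-2}\le7(n-1)^{-2}$, so
\[
M_n'\le\frac{70\,n}{(n-1)^2}BJ^2W^{n-3}\le\frac{240(n-1)}{n^2}BJ^2W^{n-3}=\Big(\frac{JW^{n-1}}{n^2}\Big)' .
\]
This completes the induction. Therefore $R(t)=\lim_nM_n^{1/(2n)}\le W^{1/2}$.

Finally let $k=\gamma/(2\pi r^2)$, where $\gamma(r)$ is the mass in $\{|x|<r\}$ of a radially decreasing probability density that is continuous off the origin. Examples are $G_\alpha$ and the dilates of the Krasny blob $\pi^{-1}(1+|x|^2)^{-2}$. Then $0\le r\gamma'\le2\gamma\le2$, which also holds for $\gamma=1$. So we may take $B=1/\pi$, and \eqref{ub} follows.
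\end{proof}

\section{The core: four equal point vortices}\label{core}

From now on a vortex of \emph{weight} $m$ has circulation $2\pi m$, and $\T=\R/2\pi\mathbb Z$. In this section $\alpha=0$, and we study $\dot z_k=\sum_{l\ne k}i/(\bar z_k-\bar z_l)$ for $1\le k\le4$.

\subsection{Coordinates}

Let $\varpi=e^{2\pi i/3}$. Define $Z,w,a,b\in\C$ by
\[
z_k=Z-\tfrac14w+\zeta_k,\quad \zeta_k=a\varpi^k-b\varpi^{-k}\quad(k=1,2,3),\qquad z_4=Z+\tfrac34w .
\]
Put $P=ab$ and $\Delta=a^3+b^3$. Then $\prod_{k<l}|\zeta_k-\zeta_l|^2=27|\Delta|^2$, and the quadrupole moment of the core is
\[
Q^\circ:=\sum_{k=1}^4(z_k-Z)^2=-6P+\tfrac34w^2 .
\]
The interaction within the triple contributes $\frac i3\partial_{\bar a}\log|\Delta|^2$ to $\dot a$, and similarly for $b$. Also $\dot w=\frac43\sum_{k=1}^3i/(\bar w-\bar\zeta_k)$. Expanding for large $w$ gives
\begin{equation}\label{abw}
\dot a=\frac{i\bar a^2}{\bar\Delta}+\frac{i\bar b}{\bar w^2}+O(|w|^{-3}),\quad
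\dot b=\frac{i\bar b^2}{\bar\Delta}+\frac{i\bar a}{\bar w^2}+O(|w|^{-3}),\quad
\dot w=\frac{4i}{\bar w}-\frac{8i\bar P}{\bar w^3}+O(|w|^{-4}).
\end{equation}
The remainders are convergent power series in $1/\bar w$.

For $abw\ne0$ define
\[
|a|^2=\ell(1+p),\quad|b|^2=\ell(1-p),\quad\xi=\arg(a^3\bar b^3),\quad\sigma=\arg(a^2\bar b),\quad\theta=\arg w,\quad\tau=\sigma-\theta,
\]
and write $x=(p,\xi)\in(-1,1)\times\T$. The variables $(\ell,x,\sigma)$ determine $(a,b)$ up to $(a,b)\mapsto(\varpi a,\varpi^{-1}b)$. This is a cyclic relabelling of the triple, which we ignore. A rotation of the plane changes $\theta$ and fixes $\ell,x,\tau,|w|$. We have
\begin{equation}\label{Ph}
P=\ell\sqrt{1-p^2}\,e^{i(2\sigma-\xi)},\qquad|\Delta|^2=2\ell^3h(x),\qquad h=1+3p^2+(1-p^2)^{3/2}\cos\xi .
\end{equation}

\subsection{The isolated triple}

Drop the terms containing $w$ from the equations for $a$ and $b$. Then $\dot a/a=i\bar a^3\Delta/(|a|^2|\Delta|^2)$, and likewise for $b$. Taking real and imaginary parts gives $\dot\ell=0$ and
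\begin{equation}\label{triple}
\ell\dot p=-\partial_\xi\log h,\quad\ell\dot\xi=\partial_p\log h,\quad
\ell\frac{d\arg a}{dt}=\frac{h+3p+p^3}{2h(1+p)},\quad
\ell\frac{d\arg b}{dt}=\frac{h-3p-p^3}{2h(1-p)} .
\end{equation}
Take $\ell=1$. The point $x=0$ is a saddle with $h=2$ and exponents $\pm\sqrt3/2$. The set $\{h=2,\ p>0\}$ is given by $\cos\xi=(1-3p^2)(1-p^2)^{-3/2}$, whose right side is strictly decreasing in $p$. So it is a graph over $0<\xi<2\pi$. On it $\dot\xi=\frac{3p(1+p^2)}{2(1-p^2)}>0$. It is therefore an orbit homoclinic to $x=0$ on the cylinder. On its closure $\dot\sigma=\frac{d}{dt}\arg a+\dot\xi/3\ge\frac12$.

Fix a relatively compact open neighbourhood $\cU$ of this closed loop such that $h>1$ and $\ell\dot\sigma>1/4$ on $\overline\cU$.

\begin{lemma}\label{integral}
On the homoclinic orbit, with $\ell=1$ and $\xi(0)=\pi$,
\[
\int_\R(P+i\dot P)\,dt=A_0\frac{P(0)}{|P(0)|},\qquad
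A_0=e^{-\pi/(6\sqrt3)}\,\frac{\pi/\sqrt3}{\sinh(\pi/\sqrt3)}>0 .
\]
\end{lemma}

\begin{proof}
Put $s=p^2$ and $g=-\dot s/s$. From \eqref{triple} and $h=2$ we get $g^2=3-6s-s^2$. Hence
\[
s=\frac{\sqrt3}{\sqrt3+2\cosh\sqrt3t},\qquad\dot g=s(3+s).
\]
Also $|P|^2=1-s$ and $\frac d{dt}\arg P=\frac{2-3s-s^2}{2(1-s)}$. It follows that
\[
P+i\dot P=P\,\frac{s\,(1+s+ig)}{2(1-s)},\qquad|1+s+ig|^2=4(1-s),\qquad
\frac d{dt}\arg(1+s+ig)=\frac{s(3-s)}{2(1-s)} .
\]
So $P+i\dot P$ has modulus $s$, and its argument has derivative $1+s$. Since $g(0)=0$,
\[
P+i\dot P=\frac{P(0)}{|P(0)|}\,s\,e^{it}\exp\Big(i\int_0^ts\Big).
\]
Let $X=e^{\sqrt3t}$, $\zeta=e^{i\pi/6}$ and $k=1/\sqrt3$. Comparing logarithmic derivatives shows that $\exp(i\int_0^ts)=(1+\zeta X)/(\zeta+X)$. As $\zeta^2-1=i\zeta$, differentiation gives $s\exp(i\int_0^ts)\,dt=\zeta(\zeta+X)^{-2}dX$. Rotating the ray of integration and using Euler's beta integral, we obtain
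\[
\int_0^\infty\frac{\zeta X^{ik}\,dX}{(\zeta+X)^2}=\zeta^{ik}\int_0^\infty\frac{X^{ik}\,dX}{(1+X)^2}=e^{-\pi k/6}\frac{\pi k}{\sinh\pi k}.\qedhere
\]
\end{proof}

\subsection{The return map}

Define $\cI=(\eps,H)$ by $\eps^{-2}=|w|^2+8\ell$ and $H=\frac14\eps^6|\Delta|^2\prod_k|w-\zeta_k|^2$. These are first integrals, because the moment of inertia and the energy are
\begin{equation}\label{integrals}
\Big(\sum_k|z_k-Z|^2,\ \sum_{k<l}\log|z_k-z_l|^2\Big)=\Xi(\cI):=\Big(\tfrac34\eps^{-2},\ \log(108H\eps^{-6})\Big).
\end{equation}
Substitute $1/w=\eps(1-8\eps^2\ell)^{-1/2}e^{-i\theta}$. Since $\sum\zeta_k=0$, we get $H=\frac12\ell^3h+O(\eps^2)$, a function of $(\ell,x,\tau,\eps)$ that is smooth across $\eps=0$. For $x\in\overline\cU$, $\eps$ small and $H$ near $1$, we can solve for $\ell$. Thus $(x,\theta,\tau,\cI)$ are coordinates for the core modulo translations.

By \eqref{abw}, $\dot\theta=4\eps^2+O(\eps^4)$. Hence $\dot\tau$ lies between two positive constants, and we may use $\tau$ as time. On the level $H=1$ we obtain the \emph{model system}
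\begin{equation}\label{model}
\frac{dx}{d\tau}=f_0(x)+\eps^2f_1(x,\tau,\eps),\qquad\frac{d\theta}{d\tau}=\eps^2f_2(x,\tau,\eps),\qquad f_2>0 .
\end{equation}
The functions $f_j$ are smooth, also across $\eps=0$, and $2\pi$-periodic in $\tau$. Write the map from $\tau=0$ to $\tau=2\pi$ as
\[
G(x,\theta)=(F(x),\theta+\beta(x)).
\]
It is defined for those $x$ whose solution stays in $\cU$. Put $\cQ(x,\theta,\tau)=Q^\circ\,dt/d\tau$.

\begin{proposition}\label{engine}
The following hold for all sufficiently small $\eps>0$.
\begin{enumerate}
\item[(i)] $F$ has a saddle $x_*$ with positive eigenvalues and a transverse homoclinic orbit $(x_n)_{n\in\mathbb Z}$. The corresponding solutions stay in a compact subset of $\cU$. Moreover $0<\beta_*:=\beta(x_*)<\pi/20$.
\item[(ii)] There are a smooth function $\chi$ with $\chi(x_*)=0$, and a bounded smooth function $\Phi$ on $\cU\times\T$, such that along the solution starting at $(x,\theta)$
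\[
\int_0^{2\pi}\cQ\,d\tau=e^{2i\theta}\chi(x)+\Phi(G(x,\theta))-\Phi(x,\theta).
\]
\item[(iii)] If $\theta_0=0$ and $\theta_{n+1}=\theta_n+\beta(x_n)$, then $A:=\sum_{n\in\mathbb Z}e^{2i\theta_n}\chi(x_n)\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By \eqref{triple}, $f_0$ is the Hamiltonian field of $\log h$ for a smooth area form. Let $x^0(\tau)$ be its homoclinic solution with $\xi(0)=\pi$. We use Melnikov's theorem \cite[\S4.5]{GH}: if
\[
\mathcal M(\tau_0)=\int_\R(\nabla\log h\cdot f_1)(x^0(\tau-\tau_0),\tau,0)\,d\tau
\]
has a simple zero at $\tau_0=0$, then for small $\eps>0$ the continuation of the saddle has a transverse homoclinic solution, which tends to $x^0$ uniformly on $\R$ as $\eps\to0$. By uniform hyperbolicity near the saddle, $|x_n-x_*|$ then decays exponentially in $|n|$, uniformly in $\eps$.

Let $P_1=i(\bar a^2b+\bar b^2a)/\bar\Delta$, which is $\dot P$ for the isolated triple. By \eqref{abw}, up to errors $O(\eps^3)$,
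\[
\dot\ell=2\Im\frac P{w^2},\qquad\frac d{dt}\log|\Delta|^2=-6\Re\frac{P_1}{w^2},\qquad\text{so}\qquad
\frac d{dt}\log h=-6\Im\frac{P/\ell+iP_1}{w^2}.
\]
At $\eps=0$ the angle $\theta$ is constant and $\ell=1$ on the loop. By \eqref{Ph}, $Pe^{-2i\theta}/|P|=-e^{2i\tau_0}$ when $\xi=\pi$ and $\tau=\tau_0$. Lemma \ref{integral} now gives $\mathcal M(\tau_0)=6A_0\sin2\tau_0$, which has a simple zero at $0$. The eigenvalues are positive by continuity from $\eps=0$, and the bounds on $\beta_*$ follow from \eqref{model}.

(ii) By \eqref{abw}, $\frac d{dt}(w^3\bar w)=8iw^2-24i\bar Pe^{4i\theta}+8iP+O(\eps)$. Hence
\[
Q^\circ-\frac d{dt}\frac{3w^3\bar w}{32i}=-\frac94\big(3P-\bar Pe^{4i\theta}\big)+O(\eps),
\]
with a remainder that is smooth across $\eps=0$. By rotational symmetry, the $dt$-integral of this expression over $0\le\tau\le2\pi$ has the form $e^{2i\theta}\tilde\chi_\eps(x)$. Here $(x,\theta)$ is the initial point, and $\tilde\chi_\eps(x)$ is smooth in $(x,\eps)$. Then (ii) holds with
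\[
\chi(x)=\tilde\chi_\eps(x)-\tilde\chi_\eps(x_*)\frac{e^{2i\beta(x)}-1}{e^{2i\beta_*}-1},\qquad
\Phi=\frac{3w^3\bar w}{32i}\Big|_{\tau=0}+\frac{e^{2i\theta}\tilde\chi_\eps(x_*)}{e^{2i\beta_*}-1}.
\]

(iii) We have $\tilde\chi_0=-\frac94(3\mathcal P-\overline{\mathcal P})$, where $\mathcal P(x)$ is the $dt$-integral of $Pe^{-2i\theta}$ over $0\le\tau\le2\pi$ at $\eps=0$. At the saddle $Pe^{-2i\theta}=e^{2i\tau}$ and $\dot\tau=1/2$, so $\mathcal P(0)=0$. Along $x^0$, the values of $Pe^{-2i\theta}$ at $\tau=\pm2\pi n$ both tend to $1$. So the term $i\dot P$ contributes nothing in the limit, and Lemma \ref{integral} gives $\sum_n\mathcal P(x^0(2\pi n))=-A_0$.

As $\eps\to0$, the quotient in the definition of $\chi$ stays bounded in $C^1$, because $\beta/\eps^2$ is smooth and positive. Also $\tilde\chi_\eps(x_*)\to\tilde\chi_0(0)=0$. Hence $\chi\to\tilde\chi_0$ in $C^1$ near the closure of the homoclinic orbit. Since $|\chi(x_n)|\le C|x_n-x_*|$, dominated convergence gives
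\[
A\longrightarrow\sum_n\tilde\chi_0(x^0(2\pi n))=\tfrac92A_0\ne0.\qedhere
\]
\end{proof}

We now fix such a value $\eps_0$ once and for all, and put $\cI_0=(\eps_0,1)$.

\section{Steering the quadrupole moment}

We show that the integral of $\cQ$ can be pushed in any chosen direction, even when the model is weakly coupled to arbitrarily many slow variables.

By Hartman's theorem \cite{Ha}, a $C^2$ planar diffeomorphism is $C^1$-conjugate to its linear part near a saddle. So there are $C^1$ coordinates $(u,s)$ centred at $x_*$ in which
\[
F(u,s)=(\mu_+u,\mu_-s)\quad\text{on }\cS=[-3,3]^2,\qquad0<\mu_-<1<\mu_+ .
\]
By rescaling these coordinates we make $\cS$ as small as we like in the variable $x$. We may thus assume that solutions starting in $\cS$ stay in a compact subset of $\cU$ for $0\le\tau\le2\pi$. Since $\chi(x_*)=0$, summing geometric series shows that we may also assume
\begin{equation}\label{tail}
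\sum|\chi|\le|A|/10\quad\text{along every $F$-orbit segment contained in }\cS .
\end{equation}
Over this chart we replace $\theta$ by the $C^1$ coordinate
\[
\vartheta=\theta-\sum_{j\ge1}\big(\beta(\mu_+^{-j}u,0)-\beta_*\big).
\]
Then $G$ increases $\vartheta$ by $\hat\beta(u,s)=\beta_*+\beta(u,s)-\beta(u,0)$. Note that $\partial_u\hat\beta\to0$ uniformly as $s\to0$.

Let $\cV$ be an open subset of a real Banach space. An \emph{$\eta$-perturbation} of the model consists of two objects, both $2\pi$-periodic in $\tau$:
\begin{itemize}
\item a $C^1$ differential equation for $(x,\theta,v)\in\cU\times\T\times\cV$ whose right side, together with its first derivatives in $(x,\theta,v)$, is within $\eta$ of that of \eqref{model} supplemented by $dv/d\tau=0$;
\item a continuous function $\tilde\cQ(x,\theta,v,\tau)$ with $|\tilde\cQ-\cQ|\le\eta$.
\end{itemize}
Given $\delta>0$, call a $C^1$ path $(u,s,\vartheta,v)$, defined on a compact interval $I$, \emph{admissible} if $u$ takes a value below $-1$ and a value above $1$, and
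\[
|u|<2,\qquad|s|<\delta,\qquad\max(|s'|,|\vartheta'|,\|v'\|)<\delta|u'|\qquad\text{on }I .
\]
Admissibility is an open condition in $C^1(I)$. Along an admissible path $u$ is monotone, so $\vartheta$ and $v$ vary by less than $4\delta$.

\begin{proposition}\label{steer}
There are $\delta\in(0,1/30)$, $N\in\mathbb N$ and $\eta,a_0>0$, independent of the Banach space and of $\cV$, with the following property. Take an $\eta$-perturbation, a complex number $\mathbf e$ of modulus one, and an admissible path on $I$ such that the closed unit ball about each of its $v$-values lies in $\cV$. Use the points of the path as initial data at $\tau=0$. Then there is a compact interval $I'\subset I$ on which:
\begin{enumerate}
\item[(i)] the solutions exist in $\cU\times\T\times\cV$ for $0\le\tau\le2\pi N$, and $v$ moves by less than $1$;
\item[(ii)] their endpoints form an admissible path;
\item[(iii)] $\Re\big(\bar{\mathbf e}\,\big[\int_0^{2\pi N}\tilde\cQ\,d\tau-\Phi(\mathrm{end})+\Phi(\mathrm{start})\big]\big)\ge a_0$.
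\end{enumerate}
\end{proposition}

\begin{proof}
We first treat the unperturbed system, with margins in all inequalities.

Shift the index of the homoclinic orbit and choose $n_1$ so that $x_j\in\{s=0,\ |u|<\frac12\}$ for $j\le0$, and $x_j\in\{u=0,\ |s|<\frac12\}$ for $j\ge n_1$. Let $A'$ be the sum in Proposition \ref{engine}(iii), normalized now by $\vartheta=0$ at $x_0$. Then $|A'|=|A|$. Choose $k_0$ so that every angle is within $\pi/10$ of some $2k\beta_*$ with $0\le k\le k_0$. By \eqref{tail}, the sum of $e^{2i\theta}\chi(x)$ over the first $k+n_1$ points of the orbit of $(x_{-k},\vartheta)$ is within $|A|/5$ of $e^{2i(\vartheta+k\beta_*)}A'$.

\emph{The excursion.} For $0\le k\le k_0$ let $B_k=\{|u-u(x_{-k})|\le d,\ |s|\le\delta\}$, and write $(u_1,s_1,\vartheta_1)=G^{k+n_1}(u,s,\vartheta)$. At $x_{-k}$ we have $u_1=0$ and, by transversality, $\partial_uu_1\ne0$. Choose first $d<1/2$ and then $\delta<1/30$ so small that, for some $c_0>0$, the following hold on every $B_k$:
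\begin{itemize}
\item the solutions stay in a compact subset of $\cU$ for $k+n_1$ periods, and $|u_1|,|s_1|<1$;
\item $|\partial_uu_1|-\delta|\partial_su_1|\ge c_0$;
\item $u_1\ge c_0$ on one of the sides $u=u(x_{-k})\pm d$, and $u_1\le-c_0$ on the other;
\item the sum of $e^{2i\theta}\chi$ over the first $k+n_1$ points is within $3|A|/10$ of $e^{2i(\vartheta+k\beta_*)}A'$.
\end{itemize}
Every admissible path crosses every $B_k$. Parametrize the crossing by $u$. Then $|u_1'|\ge c_0$, while $s_1'$, $\vartheta_1'$ and $v'$ are uniformly bounded.

\emph{The passage near the saddle.} Put $n=N-k-n_1$, with $N$ so large that $\mu_+^nc_0>3$ for all $k\le k_0$. Let $I^{(k)}$ be the part of the crossing on which $|\mu_+^nu_1|\le3/2$. There the next $n$ iterates stay in $\cS$, and the endpoint is
\[
\Big(\mu_+^nu_1,\ \mu_-^ns_1,\ \vartheta_1+\sum_{j=0}^{n-1}\hat\beta(\mu_+^ju_1,\mu_-^js_1),\ v\Big).
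\]
The first coordinate runs over $[-\frac32,\frac32]$, with derivative at least $3$ in modulus. The ratio of the derivative of any other coordinate to that of the first is at most
\[
C\mu_+^{-n}+\sum_{j=0}^{n-1}\mu_+^{j-n}\sup_{|u|\le3,\ |s|\le\mu_-^j}|\partial_u\hat\beta| .
\]
This tends to $0$ as $n\to\infty$. Fix $N$ so that both this quantity and $\mu_-^n$ are less than $\delta/2$ for all $k\le k_0$.

\emph{The choice of $k$.} Since $2\vartheta$ varies by less than $8\delta<\pi/10$, there is $k\le k_0$ such that $e^{2i(\vartheta+k\beta_*)}A'$ makes an angle at most $\pi/5$ with $\mathbf e$ along the whole initial path. Take $I'=I^{(k)}$. By Proposition \ref{engine}(ii) and \eqref{tail}, the left side of (iii) is at least
\[
\big(\cos\tfrac\pi5-\tfrac3{10}-\tfrac1{10}\big)|A|>\tfrac25|A| .
\]

\emph{Perturbation.} All the model solutions used above stay in one compact subset of $\cU$ for the fixed time $2\pi N$. Suppose $2\pi N\eta<1$, so that $v$ moves by less than $1$ and cannot leave $\cV$. By Gronwall's inequality, for small $\eta$ the perturbed solutions and their derivatives with respect to the initial data are within $C\eta$ of the unperturbed ones. The constant $C$ does not depend on the Banach space. The change of coordinates $(x,\theta)\mapsto(u,s,\vartheta)$ has uniformly continuous derivative on compact sets. Hence, for small $\eta$, the same interval $I'$ satisfies (i)--(iii) with $a_0=|A|/3$.
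\end{proof}

We call one application of Proposition \ref{steer} a \emph{step}.

\section{The construction}

\subsection{The system at stage $n$}

Let $0\le\alpha\le\alpha_0\le1$ and $\kappa(z)=i\gamma_\alpha(|z|)/\bar z$, with $\kappa(0)=0$. Then $|\kappa(z)|\le1/|z|$ and, uniformly in $\alpha$,
\begin{equation}\label{kappa}
|\kappa(z)-i/\bar z|\le C|z|^{-4},\qquad|D\kappa(z)|\le C|z|^{-2}\qquad(|z|\ge1).
\end{equation}
As $\alpha\to0$, $\kappa\to i/\bar z$ in $C^1$ away from the origin.

Fix $Q_+\ge1$ and $0<t_-<t_+$ such that the model satisfies
\begin{equation}\label{basic}
|Q^\circ|<Q_+,\qquad t_-<dt/d\tau<t_+\qquad\text{for }x\in\overline\cU .
\end{equation}
Next fix $g_*\in(0,\frac12]$ and then $\nu\in(1,2)$ so that
\begin{equation}\label{constants}
2\pi Nt_+g_*\le a_0/2,\qquad40\,Q_+\nu^4(\nu^4-1)\le g_* .
\end{equation}
We shall choose small numbers $\eta_1$ and $\eta_2$, in this order, and finally a large $\rho_1$ and a small $\alpha_0$. Put $\rho_j=\nu^{j-1}\rho_1$. Constants in $C$ and $O(\cdot)$ never depend on $\rho_1$, $\alpha$, $n$, or the labels and weights introduced below. We write $o(1)$ for quantities that tend to zero as $\rho_1\to\infty$ and $\alpha_0\to0$, uniformly in $n$, the labels and the weights.

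At stage $n\ge1$ we have labels $0=\lambda_1<\dots<\lambda_n<1$. Besides the core, there is a particle $Y(\lambda)$ for each $\lambda$ in
\[
\Lambda_n=\{\lambda_1,\dots,\lambda_{n-1}\}\cup[\lambda_n,1].
\]
We regard $Y$ as an element of $C(\Lambda_n;\C)$ with the supremum norm. We call $y_j=Y(\lambda_j)$, $1\le j\le n$, the \emph{satellites}, $y_*=Y(1)$ the \emph{leader}, and $Y|_{[\lambda_n,1]}$ the \emph{string}. The satellites have weights $m_j$ with
\begin{equation}\label{weights}
0<m_j\le\rho_j^{-5}\quad\text{if }\rho_j\le\rho_n/4,\qquad m_j=0\quad\text{otherwise}.
\end{equation}
The string is weightless, and the label of each weighted satellite is isolated in $\Lambda_n$. The equations of motion are
\begin{equation}\label{system}
\dot y=\sum_{k=1}^4\kappa(y-z_k)+\sum_jm_j\kappa(y-y_j)\qquad\text{for }y=z_1,\dots,z_4\text{ and }y=Y(\lambda).
\end{equation}
We impose the invariant constraint $4Z+\sum m_jy_j=0$, which determines $Z$. The state is then $(x,\theta,\tau,\cI,Y)$. The core coordinates are defined by the formulas of Section \ref{core}, although $\cI$ is no longer conserved. Put
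\[
M=4+\sum m_j,\qquad Q=\sum z_k^2+\sum m_jy_j^2 .
\]

For $j\in\{1,\dots,n,*\}$ define
\[
r_j=|y_j|,\qquad E_j=\frac{y_j}{\bar y_j},\qquad\omega_j=\frac{2M}{r_j^2},\qquad\Psi_j=\frac{g_jE_j}{4\omega_j}=\frac{g_jy_j^2}{8M}.
\]
Here $g_*$ is the constant fixed above, and
\[
g_j=-D_j/\rho_j^4,\qquad D_j=r_j^4-\rho_j^4\qquad(1\le j\le n).
\]
The number $g_j$ is the rate at which we want $r_j^4$ to change, and $\sum\dot\Psi_j$ is the signal that we want $Q$ to follow. We record the error in an auxiliary variable $S\in\C$, which does not influence the motion:
\begin{equation}\label{S}
\dot S=Q-\sum_{j\in\{1,\dots,n,*\}}\dot\Psi_j .
\end{equation}

The slow variable is $v=(\eta_1^{-1}(\cI-\cI_0),\ \eta_1S,\ Y)$, with the maximum of the three norms. Let $\cV_n$ be the open set defined by
\begin{equation}\label{V}
\begin{gathered}
|\cI-\cI_0|<3\eta_1,\qquad|D_j|<3\rho_j^{7/2}\quad(j\le n),\\
\rho_{n+1}-5<r_*<\rho_{n+2}+5,\qquad|Y|>\rho_n/2\ \text{ on }[\lambda_n,1].
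\end{gathered}
\end{equation}
By \emph{the domain} we mean the set where $x\in\cU$ and $v\in\cV_n$. For large $\rho_1$ the following facts hold in the domain. The core is bounded. Every particle $Y(\lambda)$ is at distance at least $1$ from every weighted vortex other than itself. Finally, with $j,l\in\{1,\dots,n,*\}$,
\begin{equation}\label{sums}
\sum_jr_j^{-1}=o(1),\qquad\sum_j|g_j|=g_*+o(1),\qquad\max(\omega_j,\omega_l)\le C|\omega_j-\omega_l|\quad(j\ne l).
\end{equation}

\subsection{Estimates in the domain}

\begin{lemma}\label{far}
Let $y=Y(\lambda)$ and $r=|y|$. In the domain,
\[
\dot y=\frac{iM}{\bar y}+\frac{i\bar Q}{\bar y^3}+O(r^{-4}),
\]
and the derivative of $\dot y$ with respect to the state has norm $O(r^{-2})$. Consequently
\begin{gather}
\frac d{dt}r^4=4\Im\Big(Q\,\frac{\bar y}y\Big)+O(r^{-1}),\label{radial}\\
\dot E_j=i\omega_jE_j+O(\omega_j^2),\qquad\dot\omega_j=O(\omega_j^3),\qquad\dot\Psi_j=i\omega_j\Psi_j+O(\omega_j).\label{osc}
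\end{gather}
\end{lemma}

\begin{proof}
Let $X$ be the position of a weighted vortex. We claim that
\[
\Big|\kappa(y-X)-\frac i{\bar y}-\frac{i\bar X}{\bar y^2}-\frac{i\bar X^2}{\bar y^3}\Big|\le C\,\frac{1+|X|^4}{r^4}.
\]
For $|X|\le r/2$ this follows from \eqref{kappa} and the geometric series. For $|X|>r/2$ it follows from $|\kappa(y-X)|\le1$, which also covers $X=y$. Multiply by the weights and sum. The terms linear in $\bar X$ cancel because the centre is at the origin, and $\sum m_jr_j^4\le C$ by \eqref{weights}. This proves the expansion. The same two cases give $|D\kappa(y-X)|\le C(1+|X|^2)r^{-2}$ for $X\neq y$, which proves the derivative bound.

Since $Q=O(1)$, the real and imaginary parts of $\dot y/y$ give \eqref{radial} and the first two formulas in \eqref{osc}. The third follows from these, since $g_j=O(1)$ and $\dot g_j=O(\omega_j^2)$.
\end{proof}

In particular, by \eqref{sums} and \eqref{osc},
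\begin{equation}\label{signal}
\sum_j|\dot\Psi_j|\le g_*/4+o(1)\le g_* .
\end{equation}

\begin{lemma}\label{pert}
Let $\eta_1$ be small, and then $\rho_1$ large and $\alpha_0$ small. Then $|Q|<Q_+$ and $t_-<dt/d\tau<t_+$ in the domain. Written in the time $\tau$, equations \eqref{system} and \eqref{S}, with $\tilde\cQ=Q\,dt/d\tau$, form an $\eta$-perturbation on $\cU\times\T\times\cV_n$.
\end{lemma}

\begin{proof}
The velocities of the core vortices differ from those of Section \ref{core} by $o(1)$ in $C^1$, because $\sum m_j=o(1)$ and $\alpha\le\alpha_0$. Also $Q-Q^\circ=4Z^2+\sum m_jy_j^2$ is $o(1)$ in $C^1$.

In the variable $v$, replacing $\cI$ by $\cI_0$ changes a smooth function by $O(\eta_1)$ in $C^1$. So $Q$, $dt/d\tau$, $dx/d\tau$ and $d\theta/d\tau$ are within $O(\eta_1)+o(1)$ of their model values in $C^1$. Since $\cI$ is conserved in Section \ref{core}, $\eta_1^{-1}d\cI/d\tau$ is $o(1)$ in $C^1$ for fixed $\eta_1$. By Lemma \ref{far}, $dY/d\tau$ is $o(1)$ in $C^1$.

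As a function of $y_j$, $\Psi_j$ has first derivative $O(r_j)$ and second derivative $O(1)$. By Lemma \ref{far}, the derivative of $\dot\Psi_j$ with respect to the state is therefore $O(1/r_j)$. With \eqref{sums} and \eqref{signal}, this shows that $\eta_1dS/d\tau$ is $O(\eta_1)$ in $C^1$.

The constants in all the terms $O(\eta_1)$ are independent of $\eta_1$. The lemma follows.
\end{proof}

Fix $\eta_1$ accordingly. Let $V_\alpha(r)=\log r^2+2\int_r^\infty(1-\gamma_\alpha(s))\,ds/s$, so that $V_\alpha'=2\gamma_\alpha/r$. The system \eqref{system} conserves the moment of inertia and the energy,
\[
\mathcal E=\Big(\sum_Xm_X|X|^2,\ \sum_{\{X,X'\}}m_Xm_{X'}V_\alpha(|X-X'|)\Big).
\]
The sums run over the weighted vortices and over their unordered pairs, and $m_X$ denotes the weight. By \eqref{integrals} and \eqref{weights}, $\mathcal E=\Xi(\cI)+o(1)$ in the domain. The map $\Xi$ has a continuous inverse. So we can fix $\eta_2>0$ such that, for $\rho_1$ large and $\alpha_0$ small, in the domain
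\begin{equation}\label{pin}
|\mathcal E-\Xi(\cI_0)|<\eta_2\quad\Longrightarrow\quad|\cI-\cI_0|<\eta_1 .
\end{equation}

The next lemma says that, as long as $S$ is bounded, each particle responds only to its own part of the signal.

\begin{lemma}\label{drift}
Suppose that a solution stays in the domain on a time interval, with $|S|\le C_2$. Then for each $l\in\{1,\dots,n,*\}$ there is a $C^1$ function $b_l(t)=O(r_l^2)$ such that
\[
\frac d{dt}\big(r_l^4+b_l\big)=g_l+O(r_l^{-1}).
\]
The implied constants depend on $C_2$ but not on the length of the interval.
\end{lemma}

\begin{proof}
By \eqref{radial} and \eqref{S},
\[
\frac d{dt}r_l^4=4\Im(\dot S\bar E_l)+\sum_j4\Im(\dot\Psi_j\bar E_l)+O(r_l^{-1}).
\]
By \eqref{osc}, $\dot S\bar E_l=\frac d{dt}(S\bar E_l)+O(\omega_l)$, and the term $j=l$ equals $g_l+O(\omega_l)$.

For $j\ne l$ put $\varrho_j=\omega_j/(\omega_j-\omega_l)$. By \eqref{sums} and \eqref{osc},
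\[
|\varrho_j|\,\omega_l\le C\min(\omega_j,\omega_l)\le\frac C{r_jr_l},\qquad
|\varrho_j\Psi_j|\le\frac{C|g_j|}{\omega_l},\qquad|\dot\varrho_j|\le C\omega_j\omega_l .
\]
The last formula in \eqref{osc} gives $i\Psi_j=\dot\Psi_j/\omega_j+O(1)$. Hence $\varrho_j(\dot\Psi_j-i\omega_l\Psi_j)=\dot\Psi_j+O(|\varrho_j|\omega_l)$, and
\begin{align*}
\frac d{dt}(\varrho_j\Psi_j\bar E_l)
&=\varrho_j(\dot\Psi_j-i\omega_l\Psi_j)\bar E_l+O\big(|\dot\varrho_j\Psi_j|+|\varrho_j\Psi_j|\omega_l^2\big)\\
&=\dot\Psi_j\bar E_l+O\Big(\frac1{r_jr_l}+|g_j|\omega_l\Big).
\end{align*}
By \eqref{sums} these errors sum to $O(1/r_l)$. The lemma follows with
\[
b_l=-4\Im\Big[\Big(S+\sum_{j\ne l}\varrho_j\Psi_j\Big)\bar E_l\Big].\qedhere
\]
\end{proof}

\subsection{The induction}

At every stage we use the same family of initial data at $t=\tau=0$, parametrized by $I_1=[-\frac32,\frac32]$:
\begin{equation}\label{data}
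u\in I_1,\qquad s=0,\qquad\vartheta=0,\qquad\cI=\cI_0,\qquad Y(\lambda)=(1-\lambda)\rho_1+\lambda\rho_2 .
\end{equation}
Call a solution \emph{regular} if no two particles meet and if, along it, $x\in\cU$, $|\cI-\cI_0|<3\eta_1$ and $t_-<dt/d\tau<t_+$.

\medskip\noindent
\textbf{Hypothesis $(H_n)$.} We have labels $\lambda_1,\dots,\lambda_n$, weights satisfying \eqref{weights}, a compact interval $I_n\subset I_1$, and a time $\tau_n\ge0$ in $2\pi\mathbb Z$. For every parameter in $I_n$, the solution of \eqref{system} with data \eqref{data} is regular on $[0,\tau_n]$. At $\tau=\tau_n$, with $S$ set equal to $0$:
\begin{enumerate}
\item[(a)] the states form an admissible path on $I_n$;
\item[(b)] $|D_j|<\rho_j^{7/2}$ for $j\le n$, $\ |r_*-\rho_{n+1}|<2$, and $|Y|>\rho_n-2$ on $[\lambda_n,1]$;
\item[(c)] $|\mathcal E-\Xi(\cI_0)|<\eta_2$.
\end{enumerate}

Hypothesis $(H_1)$ holds with $\tau_1=0$. Assume $(H_n)$. We establish $(H_{n+1})$ in four parts. All requirements on $\rho_1$ will be independent of $n$.

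\medskip\noindent
\textbf{1. Feedback.} Starting at $\tau_n$, we perform successive steps. Put $\hat S=S-\Phi(x,\theta)$. At the start of each step let $\hat S^\circ$ be the value of $\hat S$ at some point of the current path, and apply Proposition \ref{steer} with $\mathbf e=-\hat S^\circ/|\hat S^\circ|$. If $\hat S^\circ=0$, take $\mathbf e=1$. We stop after the first step at whose end $r_*\ge\rho_{n+2}$ at some point of the path. The first step is possible by (a), (b), (c) and \eqref{pin}. Part 2 shows that each later step is possible and that the procedure stops.

Consider the steps performed so far. There is a constant $C_1$ that bounds the initial value of $|\hat S|$, the oscillation of $\hat S$ along an admissible path, and the modulus of its increment $\Sigma$ in one step. By Proposition \ref{steer}(iii), \eqref{signal} and \eqref{constants}, $\Re(\bar{\mathbf e}\,\Sigma)\ge a_0/2$. So at every retained point
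\[
|\hat S+\Sigma|^2\le|\hat S|^2-a_0|\hat S^\circ|+3C_1^2 .
\]
If $|\hat S^\circ|\ge3C_1^2/a_0$, then $|\hat S|$ does not increase. Otherwise $|\hat S+\Sigma|\le3C_1^2/a_0+2C_1$. Since $\Phi$ and $\dot S$ are bounded, it follows that $|S|\le C_2$ throughout. The constant $C_2$ is independent of the number of steps.

\medskip\noindent
\textbf{2. Motion of the particles.} In this part, measure $t$ from the moment $\tau=\tau_n$, and put
\[
T_n=(\rho_{n+2}^4-\rho_{n+1}^4)/g_*=\nu^4(\nu^4-1)\rho_n^4/g_* .
\]
Lemma \ref{drift} applies to every retained solution during the steps performed so far. For the leader it gives
\begin{equation}\label{leader}
r_*^4(t)=r_*^4(0)+\big(g_*+O(\rho_n^{-1})\big)t+O(\rho_n^2).
\end{equation}
By the stopping rule and Proposition \ref{steer}(i), $r_*<\rho_{n+2}+1$. For large $\rho_1$, (b) and \eqref{leader} therefore give
\begin{equation}\label{time}
t\le2T_n,\qquad r_*>\rho_{n+1}-3 .
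\end{equation}
For a satellite, the lemma gives $\frac d{dt}(D_j+b_j)=-\rho_j^{-4}(D_j+b_j)+O(\rho_j^{-1})$. Hence
\begin{equation}\label{hold}
|D_j(t)|\le e^{-t/\rho_j^4}\rho_j^{7/2}+C\rho_j^3<2\rho_j^{7/2}.
\end{equation}
On the string, \eqref{radial} gives $\big|\frac d{dt}|Y|^4\big|\le5Q_+$. By \eqref{constants}, $10Q_+T_n\le\rho_n^4/4$. So
\begin{equation}\label{string}
|Y|^4\ge(\rho_n-2)^4-\rho_n^4/4>\big(\tfrac45\rho_n\big)^4\qquad\text{on }[\lambda_n,1].
\end{equation}
Finally, $|\cI-\cI_0|<\eta_1$ by (c), \eqref{pin} and conservation of $\mathcal E$.

Compare these bounds with \eqref{V}. If we have not yet stopped, the closed unit ball about each $v$-value of the current path lies in $\cV_n$. So the next step is possible. Each step takes time at least $2\pi Nt_-$, so by \eqref{time} the procedure stops. Let $\tau_{n+1}$ be the final value of $\tau$, and let $I_{n+1}\subset I_n$ be the final interval.

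The variable $v$ varies by less than $1$ along the final path. Hence $|r_*-\rho_{n+2}|<1$ on all of it, and \eqref{leader} gives $t\ge T_n/2$. Since $T_n/\rho_j^4\ge\nu^4(\nu^4-1)/g_*$, a fixed positive number, \eqref{hold} now yields $|D_j|<\rho_j^{7/2}$ for all $j\le n$, provided $\rho_1$ is large.

\medskip\noindent
\textbf{3. Cutting the string.} At one point of the final path, let $\lambda_{n+1}$ be the largest $\lambda\in[\lambda_n,1]$ with $|Y(\lambda)|=\rho_{n+1}$. It exists and lies in $(\lambda_n,1)$, because $r_n<\rho_{n+1}<r_*$. Along the whole path we then have
\[
\big||Y(\lambda_{n+1})|-\rho_{n+1}\big|<1,\qquad|Y|>\rho_{n+1}-1\ \text{ on }[\lambda_{n+1},1].
\]
Discard the weightless particles with labels in $(\lambda_n,\lambda_{n+1})$, put $m_{n+1}=0$, and reset $S$ to $0$. This preserves admissibility and does not change the motion.

The solutions are regular on $[0,\tau_{n+1}]$. Indeed, in the domain no particle meets a weighted vortex, and two weightless particles cannot meet, by uniqueness for ordinary differential equations. So all of $(H_{n+1})$ holds, except possibly \eqref{weights}.

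\medskip\noindent
\textbf{4. Switching on a weight.} There is at most one $j$ with $\rho_n/4<\rho_j\le\rho_{n+1}/4$. If there is none, we are done. Otherwise $j<n$, and $\lambda_j$ is isolated in $\Lambda_{n+1}$. By regularity and compactness, there is $d_j\in(0,1]$ such that $y_j$ stays at distance at least $d_j$ from every other particle on $I_{n+1}\times[0,\tau_{n+1}]$.

Give $y_j$ a weight $m_j>0$, and solve \eqref{system} again from $\tau=0$ with the data \eqref{data}. Near the compact family of old trajectories, the vector field is smooth jointly in the state and $m_j$. So, as $m_j\to0$, the new solutions converge to the old ones uniformly on $[0,\tau_{n+1}]$, together with their derivatives along $I_{n+1}$. Regularity and conditions (a)--(c) are open. Hence $(H_{n+1})$ holds for small $m_j$. We take $m_j\le\min(\rho_j^{-5},2^{-j}d_j)$, and so small that
\begin{equation}\label{change}
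\text{all positions and $t(\tau)$ change by at most }2^{-j-2}\min(d_1,\dots,d_j)\text{ on }I_{n+1}\times[0,\tau_{n+1}].
\end{equation}
This completes the induction. We now regard $\rho_1$ and $\alpha_0$ as fixed absolute constants.

\section{Proofs of Theorem \ref{lower} and Corollary \ref{smooth}}

\begin{proof}[Proof of Theorem \ref{lower}]
First let $0\le\alpha\le\alpha_0$. Choose a parameter in $\bigcap_nI_n$. For each $n$ it gives a solution on $[0,\tau_n]$ of the system in $(H_n)$, which we call the $n$th approximation. Note that $\tau_n\to\infty$, that every $\lambda_j$ belongs to every $\Lambda_n$, and that every weight $m_j$ is eventually switched on and then never changed.

By \eqref{change}, the functions $z_k(\tau)$, $y_j(\tau)$ and $t(\tau)$ converge locally uniformly as $n\to\infty$. Since $t_-<dt/d\tau<t_+$, the positions also converge locally uniformly as functions of $t\in[0,\infty)$.

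Once $m_j$ is switched on, $y_j$ is at distance at least $d_j/2$ from all other particles, at all times and in all later approximations. Indeed, this distance is at least $d_j$ on the interval considered in part 4, and at least $1$ on each later stage when that stage is constructed. The changes \eqref{change}, from the $j$th on, move each particle by at most $d_j/4$ in total. So the $j$th term of the second sum in \eqref{system} is at most $2^{1-j}$ in modulus. The core vortices stay uniformly separated from each other and from the satellites.

We can therefore pass to the limit in the integral form of \eqref{system}. The measure
\[
q_t=2\pi\sum_{k=1}^4\delta_{z_k(t)}+2\pi\sum_{j=1}^\infty m_j\delta_{y_j(t)}
\]
is a global solution of \eqref{euler} without collisions. Its centre is the origin and its mass lies in $[8\pi,10\pi]$. By \eqref{data}, $\rho_1\le R_0\le2\rho_1$.

Let $\tau_n\le\tau\le\tau_{n+1}$. By \eqref{string}, \eqref{time} and \eqref{change},
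\[
|y_n|\ge\tfrac45\rho_n-1\ge\tfrac12\rho_n,\qquad t\le1+2\sum_{j\le n}T_j\le1+2\nu^8\rho_n^4/g_* .
\]
Thus there is an absolute constant $c_1>0$ such that
\begin{equation}\label{growth}
|y_n|\ge c_1(1+t)^{1/4}\qquad(\tau_n\le\tau\le\tau_{n+1}).
\end{equation}
This holds in the limit and in every approximation of index greater than $n$. Since $m_n>0$, the point $y_n(t)$ lies in $\supp q_t$. Hence $R(t)\ge c_1(1+t)^{1/4}$ for all $t\ge0$.

It remains to rescale. Multiplying positions and $\alpha$ by $\lambda>0$, masses by $\mu>0$, and time by $\lambda^2/\mu$ maps solutions to solutions. Put $C_0=2\rho_1/\alpha_0$. Given $\alpha$, $\Gamma$ and $L>C_0\alpha$, take $\lambda=L/(2\rho_1)$. Start from the solution above with parameter $\alpha/\lambda\le\alpha_0$, and choose $\mu\ge\Gamma/(10\pi)$ so that the new mass is $\Gamma$. Then $L/2\le R_0\le L$ and
\[
R(t)\ge c_1(\lambda^4+\mu\lambda^2t)^{1/4}\ge c\,(L^4+\Gamma L^2t)^{1/4}.
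\]
The second inequality in \eqref{lb} follows from $J\le\Gamma L^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{smooth}]
By the same scaling, it suffices to work in the units of the construction. Take an approximation, of index $n$, that is defined beyond time $T$. Keep only the core and $y_1,\dots,y_n$, and give the weightless satellites small positive weights. By \eqref{growth} and continuous dependence, we obtain a finite system of positive vortices, without collisions on $[0,T]$, whose radius about its centre is at least $\frac12c_1(1+t)^{1/4}$ on that interval.

Replace each vortex by a fixed smooth nonnegative radial bump, rescaled to have the same circulation and a small radius $d$. As $d\to0$, the support of each bump converges to the trajectory of its vortex, uniformly on $[0,T]$. For $\alpha=0$ this is the localization theorem of Marchioro and Pulvirenti \cite{MP}. For $\alpha>0$, let $D(t)$ be the largest distance between a particle of a bump and the corresponding vortex. Since $K_\alpha$ is log-Lipschitz,
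\[
D(t)\le d+C_\alpha\int_0^tD\,(1+|\log D|)\,dt',
\]
and Osgood's lemma gives the claim. For small $d$ we thus have $R(t)\ge\frac14c_1(1+t)^{1/4}$ on $[0,T]$, and $R_0\le4\rho_1$.
\end{proof}

\end{document}
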